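\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\lo}{\underline{\alpha}}
\newcommand{\hi}{\overline{\alpha}}

\title{Claims Trades with Many Buyers\\ and the Complexity of Positive Trades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distressed bank $v$ in a financial network can raise liquidity by selling fractions of its claims. For one buyer $w$, Hoefer, Huth and Wilhelmi compute in polynomial time a trade that dominates all trades that help $v$ and leave $w$ indifferent, even under default cost. We extend their theorem to arbitrarily many buyers and to haircut rates that are fixed or confined to intervals. If the buyers are solvent, our trade is globally optimal. Among all trades that harm nobody, it simultaneously maximizes the assets of $v$ and of every other bank that is not a buyer.

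We then settle the complexity of optimizing the assets of $v$ and a single buyer $w$ jointly. Suppose that banks in default retain a fixed rational fraction $\delta$ of their assets. The problem is solvable in polynomial time for $\delta\in\{0,1\}$ and \NP-hard for every other $\delta$. It is hard even to decide whether a single donation can benefit both banks. The hardness disappears if one of the two banks is required to be solvent after the trade. Finally, without default cost, we compute optimal trades of outgoing edges with no assumption of excess returns.
\end{abstract}

\section{Introduction}

The default of one bank reduces the assets of its creditors and can spread through the financial system. The banks that stand to lose therefore have a reason to pay for a rescue. When the losses are dispersed, no single bank recovers enough to justify the expense, and a rescue needs a consortium. The recapitalization of Long-Term Capital Management in 1998 is a well-known example.

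\emph{Claims trades} describe privately funded rescues in the network model of Eisenberg and Noe~\cite{EN}. A creditor $v$ sells claims to a buyer $w$ for cash, and $w$ recovers its expense through higher payments in the network. Hoefer, Ventre and Wilhelmi~\cite{HVW} introduced the operation for indivisible claims. Hoefer, Huth and Wilhelmi~\cite{HHW} allow fractions of claims and include the default cost of Rogers and Veraart~\cite{RV}. Their main theorem concerns \emph{creditor-positive} trades, which improve $v$ and leave the assets of $w$ unchanged. If such a trade exists, they compute in polynomial time a trade that is at least as good for every bank as all creditor-positive ones.

This theorem has two limitations. It admits only one buyer, and its benchmark excludes \emph{positive} trades, in which creditor and buyer both gain. Under default cost, positive trades can be the only useful ones. We address both limitations.

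\paragraph{Contribution and Outline.}
Section~\ref{sec:model} defines trades with a set of buyers, each with its own budget. Every claim comes with an interval of admissible haircut rates.

Section~\ref{sec:incoming} contains our main algorithm (Theorem~\ref{thm:main}). It achieves the guarantee of~\cite{HHW} for any number of buyers. When the buyers are solvent, its output is optimal among \emph{all} trades that harm no bank. It also handles fixed haircut rates, which answers a question of~\cite{HHW} for incoming edges. The obstacle is that buyers compete for claims whose values depend on the trade. The approach of~\cite{HHW} reduces to one fractional claim and linearizes one product of variables, whereas many buyers give rise to many such products. We eliminate the traded fractions altogether. The net transfers that the buyers can jointly make are described by a short list of inequalities, and these become linear constraints along a one-parameter family of recovery rates.

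Section~\ref{sec:positive} resolves the problem, posed in~\cite{HHW}, of maximizing the sum of the assets of $v$ and a single buyer $w$. We optimize every non-negative linear objective if at least one of the two banks ends up solvent, or if the default cost parameter $\delta$ is $0$ or $1$ (Theorem~\ref{thm:single}). For every fixed rational $\delta\in(0,1)$, the general problem is \NP-hard to approximate within $2^{n^{1-\varepsilon}}$, where $n$ is the number of banks (Theorem~\ref{thm:hard}). This holds for a single donation, where only one number has to be chosen. The reduction also shows that the solvency assumption in our optimality result cannot be dropped unless $\textsf{P}=\NP$. With a small outside subsidy, the optimal value can be matched efficiently (Theorem~\ref{thm:subsidy}).

Section~\ref{sec:outgoing} answers a further question of~\cite{HHW}. Without default cost, optimal multi-trades of outgoing edges can be computed in polynomial time, without the restriction to excess returns (Theorem~\ref{thm:out}).

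\paragraph{Related Work.}
The closest work is~\cite{HHW}, from which we take the split network, the default hierarchy, and its refinement by the order of the debtors' recovery rates. That paper also allows a prescribed asset level for the buyer. For indivisible claims, choosing which ones to trade is \NP-hard even without default cost~\cite{HVW}. Besting, Hoefer and Huth~\cite{BHH} optimize the sale of one claim to one buyer under piecewise-linear payments and \emph{minimal} clearing states. We use maximal clearing states, as do~\cite{HVW,HHW}. Rescue consortia that use other instruments are studied in~\cite{RV,BCS}.

Optimal bailouts under default cost are known to be \NP-hard~\cite{JP,EW,KKZ}, as are donations to many banks~\cite{HHW}. Those problems involve a choice among many recipients, while ours has one donor and one recipient. Circuits have been embedded in financial networks by means of credit default swaps~\cite{SSB}. Our reduction uses only debt. It combines two standard ideas, bit extraction by threshold gates (see, e.g.,~\cite{BMM}) and double-rail simulation of negation~\cite{Gold}. The inequalities in Lemma~\ref{lem:transfer} are a majorization condition of the kind known from preemptive scheduling~\cite{HLS} and the allocation of advertising slots~\cite{GMP}.

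\section{Model and Preliminaries}\label{sec:model}

\subsection{Claims Trades and Donations}

\paragraph{Network Model.}
A financial network $\F$ is a directed graph $(V,E)$ without loops on $n$ banks. An edge $e=(b',b)$ is a claim of $b$ against $b'$ with liability $\ell_e>0$. Bank $b$ has external assets $a^x_b\ge0$, and $L_b$ is the total liability of its outgoing edges. Default cost is given by $\delta\in[0,1]$, where $\delta=1$ means that there is none. All input numbers are rational and encoded in binary. We write $z^+=\max\{z,0\}$ and compare vectors coordinatewise.

For recovery rates $r\in[0,1]^V$, the \emph{gross assets} of $b$ are
\[
I_b(r)=a^x_b+\sum_{(b',b)\in E}r_{b'}\,\ell_{(b',b)}.
\]
A bank with gross assets $g\ge L_b$ is \emph{solvent}. It has \emph{(total) assets} $g$ and recovery rate $R_b(g)=1$. A bank with $g<L_b$ is in default, with assets $\delta g$ and recovery rate $R_b(g)=\delta g/L_b<1$. Thus assets are a non-decreasing function of gross assets, and the recovery rate is a non-decreasing function of the assets. We will also use that
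\begin{equation}\label{eq:R}
y\in[0,1],\quad g\ge0,\quad yL_b\le\delta g\qquad\Longrightarrow\qquad y\le R_b(g).
\end{equation}

Call $r$ \emph{sustainable} if $r_b\le R_b(I_b(r))$ for all $b$. By Tarski's theorem there is a greatest sustainable vector, and it satisfies all these conditions with equality. This vector is the \emph{clearing state}, which is computable in polynomial time~\cite{EN,RV}. We denote the clearing state of $\F$ by $r^0$ and the resulting assets by $a$.

\paragraph{Claims Trades.}
We are given a creditor $v$, a non-empty set $W\subseteq V\setminus\{v\}$ of buyers, and claims $e_i=(u_i,v)$, $i\in[k]$, with $u_i\notin W$. Claim $e_i$ has liability $\ell_i$ and an interval $[\lo_i,\hi_i]\subseteq[0,1]$ of admissible haircut rates. The banks in $P=W\cup\{v\}$ are the \emph{parties}, and $U=V\setminus P$.

A \emph{trade} $\tau$ specifies fractions $\beta_{iw}\ge0$ and haircut rates $\alpha_{iw}\in[\lo_i,\hi_i]$ with
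\[
\sum_{w\in W}\beta_{iw}\le1\quad(i\in[k]),\qquad\qquad
\rho_w:=\sum_{i\in[k]}\alpha_{iw}\beta_{iw}\ell_i\le a^x_w\quad(w\in W).
\]
In the post-trade network $\F^\tau$, a part $\beta_{iw}\ell_i$ of claim $e_i$ is owed to $w$ instead of $v$. The \emph{return} $\rho_w$ moves from the external assets of $w$ to those of $v$. No total liability $L_b$ changes. We write $r^\tau$ and $a^\tau$ for the clearing state and the assets in $\F^\tau$. The multi-trades of incoming edges in~\cite{HHW} are the case of one buyer and intervals $[0,1]$. Fixed haircut rates are the case $\lo_i=\hi_i$.

A trade is \emph{harmless} if $a^\tau_b\ge a_b$ for all $b\in P$, and \emph{positive} if all these inequalities are strict. It is \emph{creditor-positive} if $a^\tau_v>a_v$ and $a^\tau_w=a_w$ for all $w\in W$. The empty trade is harmless.

\paragraph{Examples.}
Let $m\ge2$ buyers each have external assets $1$ and no liabilities. Bank $v$ has no external assets, owes $1$ to each buyer, and holds a claim of $m$ against a bank without assets. If $j<m$ buyers pay a total return $\rho>0$, they get back only $\delta\rho j/m$, so one of them is harmed. If all $m$ buyers pay $1$, then $v$ is solvent and repays each of them. Hence the full consortium can rescue $v$, while no smaller one can help at all.

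Now let $\delta=1/2$. Bank $v$ has external assets $3$, owes $4$ to $w$, and holds a claim of $1$ against a bank without assets. Bank $w$ has external assets $1$ and no liabilities, so $(a_v,a_w)=(3/2,5/2)$. A return $\rho<1$ leaves $w$ with $(5-\rho)/2$, whereas $\rho=1$ yields assets $(4,4)$. There is a positive trade but no creditor-positive one.

\paragraph{Donations.}
In a \emph{donation}, $w$ passes an amount $\rho\in[0,a^x_w]$ of its external assets to $v$. As observed in~\cite{HHW}, this amounts to buying a claim against an auxiliary bank without assets. A liability of $a^x_w$ suffices for this claim.

\subsection{Structural Preliminaries}

For $y\in[0,1]^P$, the \emph{completion} of $y$ is the greatest $r\in[0,1]^V$ that agrees with $y$ on $P$ and satisfies $r_b\le R_b(I_b(r))$ for all $b\in U$. It satisfies these conditions with equality and is non-decreasing in $y$. To compute it, delete the outgoing edges of the parties, add the payments prescribed by $y$ to the external assets of their recipients, and compute the clearing state on $U$. This is the split network of~\cite{HHW}, expressed in recovery rates.

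\begin{lemma}\label{lem:completion}
For every trade $\tau$, the vector $r^\tau$ is the completion of its restriction to $P$. If two trades satisfy $r^\tau_b\ge r^{\tau'}_b$ for all $b\in P$, then $r^\tau\ge r^{\tau'}$ and $a^\tau_b\ge a^{\tau'}_b$ for all $b\in U$. In particular, harmless trades satisfy $r^\tau\ge r^0$ and $a^\tau\ge a$.
\end{lemma}
\begin{proof}
A trade does not change the functions $I_b$ for $b\in U$. Hence the completion $r$ of the restriction of $r^\tau$ satisfies $r\ge r^\tau$. In $\F^\tau$, each party has the same rate under $r$ as under $r^\tau$, and at least the same gross assets. So $r$ is sustainable in $\F^\tau$, and $r\le r^\tau$. The second statement follows from monotonicity of the completion. The third is the case where $\tau'$ is the empty trade.
\end{proof}

At given rates $r$, the effect of a trade is captured by its \emph{net transfers}
\[
t_w=\sum_{i\in[k]}\beta_{iw}\ell_i\,(\alpha_{iw}-r_{u_i})\qquad(w\in W).
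\]
We say that $\tau$ \emph{realizes $t$ at $r$}. The gross assets in $\F^\tau$ under $r$ are then
\[
g_v(r,t)=I_v(r)+\sum_{w\in W}t_w,\qquad g_w(r,t)=I_w(r)-t_w\ \ (w\in W),\qquad g_b(r,t)=I_b(r)\ \ (b\in U).
\]
Given $r$ and $t$, a realizing trade can be found in polynomial time if one exists, since all conditions are linear in the variables $\beta_{iw}$ and $\rho_{iw}=\alpha_{iw}\beta_{iw}\ell_i$.

\begin{lemma}\label{lem:sound}
Let $\tau$ realize $t$ at $r\in[0,1]^V$, and write $g_b=g_b(r,t)$. Suppose that $g_b\ge L_b$ for all $b$ in a set $S$, and $\delta g_b\ge r_bL_b$ for all $b\notin S$. Then $a^\tau_b\ge g_b$ for $b\in S$, and $a^\tau_b\ge\delta g_b$ for all $b$.
\end{lemma}
\begin{proof}
By~\eqref{eq:R}, the vector $r$ is sustainable in $\F^\tau$, so $r^\tau\ge r$. In the clearing state every bank $b$ therefore has gross assets at least $g_b$, and the banks in $S$ are solvent.
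\end{proof}

Put $\hat a_b(r,t)=g_b(r,t)$ if $r_b=1$, and $\hat a_b(r,t)=\delta g_b(r,t)$ otherwise. We call $(r,t)$ a \emph{plan} if
\begin{itemize}
\item $r$ is the completion of its restriction to $P$,
\item $t$ is realizable at $r$, and
\item $\hat a_b(r,t)\ge r_bL_b$ for all $b\in V$.
\end{itemize}
By Lemma~\ref{lem:completion}, every trade $\tau$ yields a plan $(r^\tau,t)$ with $\hat a(r^\tau,t)=a^\tau$, where $t$ consists of the net transfers of $\tau$ at $r^\tau$.

\section{Multi-Trades of Incoming Edges}\label{sec:incoming}

This section proves our main theorem. The running time is polynomial in the whole input, including the number of buyers.

\begin{theorem}\label{thm:main}
Given a network with any $\delta\in[0,1]$, a creditor $v$, a set $W$ of buyers, and claims with arbitrary haircut intervals, one can compute in polynomial time a harmless trade $\tau^*$ with the following property. If $\tau$ is harmless and $r^\tau_w=r^0_w$ for all $w\in W$, then $a^{\tau^*}_b\ge a^\tau_b$ for all $b\in V\setminus W$. In particular:
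\begin{enumerate}
\item[(a)] $a^{\tau^*}\ge a^\tau$ for every creditor-positive trade $\tau$.
\item[(b)] If all buyers are solvent in $\F$, then $\tau^*$ simultaneously maximizes the assets of all banks in $V\setminus W$ over all harmless trades.
\end{enumerate}
\end{theorem}

For one buyer and intervals $[0,1]$, part (a) is the main theorem of~\cite{HHW}. In that special case, part (b) is not stated in~\cite{HHW} but is within reach of the linear programs given there.

\subsection{Characterizing the Net Transfers}

Fix $r\in[0,1]^V$. At most $c_i=\hi_i\ell_i$ units of cash can be spent on claim $e_i$. Let $d_i=(1-r_{u_i}/\hi_i)^+$ if $\hi_i>0$, and $d_i=0$ otherwise. When $d_i>0$, it is the net transfer per unit of cash spent on $e_i$ at the highest haircut rate. Put $d_0=0$. For a single buyer $w$, define also
\[
\underline t(r)=\min\Big\{\sum_i\beta_i\ell_i(\lo_i-r_{u_i})\ :\ \beta\in[0,1]^k,\ \sum_i\beta_i\lo_i\ell_i\le a^x_w\Big\}\ \le\ 0 .
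\]

\begin{lemma}\label{lem:transfer}
A vector $t\ge0$ is realizable at $r$ if and only if
\begin{equation}\label{eq:major}
\sum_{w\in W}(t_w-d_h\,a^x_w)^+\ \le\ \sum_{i\in[k]}c_i\,(d_i-d_h)^+\qquad\text{for }h=0,\dots,k.
\end{equation}
For a single buyer, a number $t$ of either sign is realizable at $r$ if and only if~\eqref{eq:major} holds and $t\ge\underline t(r)$.
\end{lemma}
\begin{proof}
Let a trade realize $t$, with entries of any sign, and let $\lambda\in[0,1]$. For every buyer $w$,
\[
t_w-\lambda a^x_w\ \le\ t_w-\lambda\rho_w\ =\ \sum_i\beta_{iw}\ell_i\big((1-\lambda)\alpha_{iw}-r_{u_i}\big)\ \le\ \sum_i\beta_{iw}\,c_i(d_i-\lambda)^+.
\]
The right-hand side is non-negative, so it also bounds the positive part of the left-hand side. Summing over $w$ with $\lambda=d_h$ gives~\eqref{eq:major}.

For the converse we use only the claims with $d_i>0$. Let $Q$ be the set of vectors $q$ of the form $q_w=\sum_i d_i\rho_{iw}$, where $\rho_{iw}\ge0$, $\sum_w\rho_{iw}\le c_i$ and $\sum_i\rho_{iw}\le a^x_w$. Each $q\in Q$ is realized by $\alpha_{iw}=\hi_i$ and $\beta_{iw}=\rho_{iw}/c_i$. The set $Q$ is a polytope and is closed under setting coordinates to zero.

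Suppose that $t\ge0$ satisfies~\eqref{eq:major} but $t\notin Q$. Then some vector $\mu$ has $\mu\cdot t>\max_{q\in Q}\mu\cdot q$. Replacing $\mu$ by $\mu^+$ does not decrease the left-hand side and does not change the right-hand side. So we may assume $\mu\ge0$ and number the buyers such that $\mu_1\ge\dots\ge\mu_m\ge\mu_{m+1}:=0$. Let the buyers act in this order. Each spends its budget on the remaining claims in order of non-increasing $d_i$, until its budget or the claims run out. Let $q\in Q$ be the result.

Fix $j\in[m]$. If the first $j$ buyers exhaust all claims, put $\lambda=0$. Otherwise let $\lambda$ be the largest $d_i$ of a claim they do not exhaust. In the latter case they spend their entire budgets, buy only claims with $d_i\ge\lambda$, and exhaust those with $d_i>\lambda$. In both cases,
\[
\sum_{w\le j}q_w=\lambda\sum_{w\le j}a^x_w+\sum_ic_i(d_i-\lambda)^+\ \ge\ \sum_{w\le j}t_w,
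\]
where the inequality follows from~\eqref{eq:major}. Multiplying by $\mu_j-\mu_{j+1}$ and summing over $j$ gives $\mu\cdot q\ge\mu\cdot t$, a contradiction.

Finally, consider a single buyer. Lowering all haircut rates to $\lo_i$ respects the budget and does not increase the net transfer, so $t\ge\underline t(r)$ is necessary. Every $t\in[\underline t(r),0]$ is realized by scaling down a minimizer in the definition of $\underline t(r)$.
\end{proof}

The value of~\eqref{eq:major} is that the quantities $d_i$, which depend on the clearing state, are multiplied only by input numbers.

\subsection{Refining the Default Hierarchy}

Fix one party $p\in P$ and rational rates $y_b\in[0,1]$ for the other parties. For $\theta\in[0,1]$, let $r(\theta)$ be the completion in which $p$ has rate $\theta$, and let $D(\theta)=\{b\in U:r_b(\theta)<1\}$. The next lemma adapts the default hierarchy of~\cite{HHW} to this setting.

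\begin{lemma}\label{lem:cells}
One can compute in polynomial time a family of \emph{cells}. Each consists of a closed interval $J\subseteq[0,1]$, a set $D\subseteq U$, and an affine map $\tilde r:J\to[0,1]^V$, and the following hold.
\begin{enumerate}
\item[(i)] Every $\theta\in[0,1]$ lies in a cell with $\tilde r(\theta)=r(\theta)$ and $D=D(\theta)$.
\item[(ii)] On each cell, all $d_i$, all $(d_i-d_h)^+$ and, for a single buyer, $\underline t$ are explicitly known affine functions of $\theta$ when evaluated at $\tilde r(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $r(\theta)$ is non-decreasing, $D(\theta)$ takes at most $n+1$ values, each on an interval. Fix $\theta$ and let $D=D(\theta)$. The equations $r_bL_b=\delta I_b(r)$ for $b\in D$ have the form
\[
r_D=\Pi r_D+f+\theta f',
\]
where the matrix $\Pi$ and the vectors $f,f'$ are non-negative and depend on $\theta$ only through $D$.

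The spectral radius of $\Pi$ is less than $1$. Otherwise the Perron--Frobenius theorem gives a non-zero $q\ge0$ with $\Pi q\ge q$. Adding a small positive multiple of $q$ to $r_D(\theta)$ keeps these rates below $1$. It preserves $r_bL_b\le\delta I_b(r)$ on $D$ and solvency on $U\setminus D$. By~\eqref{eq:R}, this contradicts the maximality of the completion.

Define $r^D(\theta')$ to be $\sum_{j\ge0}\Pi^j(f+\theta'f')$ on $D$, to be $1$ on $U\setminus D$, and to have the prescribed rates on $P$, with $\theta'$ for $p$. This map is affine, non-negative and non-decreasing on $[0,1]$, and it is obtained by one matrix inversion. It equals $r(\theta')$ whenever $D(\theta')=D$. Let $\xi_D\le\theta$ be the least $\theta'\ge0$ with $I_b(r^D(\theta'))\ge L_b$ for all $b\in U\setminus D$. Then $D(\theta')=D$ implies $\theta'\ge\xi_D$. Conversely, for $\theta'\in[\xi_D,\theta]$ the vector $r^D(\theta')$ lies in $[0,1]^V$ and satisfies the inequalities that define the completion. Hence $r^D(\theta')\le r(\theta')\le r(\theta)$, and so $D(\theta')=D$. Thus $\xi_D$ is the minimum of the interval of $D$.

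By Cramer's rule, we can compute from the input an integer $H$ of polynomial bit length that bounds the denominators of all $\xi_D$. Distinct minima differ by at least $H^{-2}$. Start at $\theta=1$ and compute $r(\theta)$, $D$, $r^D$ and $\xi_D$. If $\xi_D>0$, continue with $\theta=\xi_D-H^{-2}$, which lies in the next interval. This finds all intervals in at most $n+1$ rounds.

On the closure of each interval, put $\tilde r=r^D$. Cut the closure at the zeros of those affine functions
\[
\hi_i-\tilde r_{u_i},\qquad \hi_h\tilde r_{u_i}-\hi_i\tilde r_{u_h},\qquad \lo_i-\tilde r_{u_i},\qquad \lo_h\tilde r_{u_i}-\lo_i\tilde r_{u_h}\qquad(i,h\in[k])
\]
that do not vanish identically. The resulting $O(nk^2)$ closed pieces satisfy (i), and on each of them every listed function is non-negative throughout or non-positive throughout. Hence $d_i$ and $(d_i-d_h)^+$ are affine on each piece. The minimum defining $\underline t$ is a fractional knapsack problem. It is solved by taking all claims with $\lo_i=0$, and then spending the budget on the claims with $\tilde r_{u_i}\ge\lo_i$ in order of non-increasing $\tilde r_{u_i}/\lo_i$. One vector $\beta$ is therefore optimal on the whole piece, and $\underline t$ is affine there.
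\end{proof}

\subsection{Computing a Trade}

Keep $p$ and the rates $y_b$ fixed. Let $\omega\in\mathbb{Q}^V$ be lower bounds and $\gamma\in\mathbb{Q}^V_{\ge0}$ weights. Call a plan $(r,t)$ \emph{eligible} if $r_b=y_b$ for all $b\in P\setminus\{p\}$ and $\hat a(r,t)\ge\omega$. When there are several buyers, we also require $t\ge0$.

\begin{proposition}\label{prop:lp}
In polynomial time one can either conclude that no plan is eligible, or compute a trade $\tau$ with $a^\tau\ge\omega$ and $\gamma\cdot a^\tau\ge\gamma\cdot\hat a(r,t)$ for all eligible plans $(r,t)$.
\end{proposition}
\begin{proof}
Take a cell $(J,D,\tilde r)$. Let $S$ consist of $U\setminus D$, the parties $b\ne p$ with $y_b=1$, and possibly $p$. We try both choices for $p$. Put $\sigma_b=1$ for $b\in S$ and $\sigma_b=\delta$ otherwise. Write $g_b=g_b(\tilde r(\theta),t)$, and evaluate $d_i$ and $\underline t$ at $\tilde r(\theta)$. Consider the following program in the variables $\theta\in J$, $t_w$ and $s_{hw}\ge0$:
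\[
\begin{aligned}
\text{Max. }\ &\sum_{b\in V}\gamma_b\sigma_bg_b\\
\text{s.t. }\ &g_b\ge L_b&&\forall b\in S\\
&\delta g_b\ge\tilde r_b(\theta)L_b&&\forall b\notin S\\
&\sigma_bg_b\ge\omega_b&&\forall b\in V\\
&s_{hw}\ge t_w-d_ha^x_w&&\forall h\in\{0,\dots,k\},\ w\in W\\
&\textstyle\sum_ws_{hw}\le\sum_ic_i(d_i-d_h)^+&&\forall h\in\{0,\dots,k\}\\
&t_w\ge\underline t\ \text{ if }|W|=1,\qquad t_w\ge0\ \text{ if }|W|>1\quad&&\forall w\in W.
\end{aligned}
\]
By Lemma~\ref{lem:cells}(ii), this is a linear program of polynomial size. Its feasible region is bounded. We solve it for all cells and both choices of $S$, and keep the best solution.

Every eligible plan $(r,t)$ gives a feasible solution of value $\gamma\cdot\hat a(r,t)$. To see this, take $\theta=r_p$, the cell from Lemma~\ref{lem:cells}(i), the set $S=\{b:r_b=1\}$, and $s_{hw}=(t_w-d_ha^x_w)^+$, and apply Lemma~\ref{lem:transfer}. In particular, if all programs are infeasible, then no plan is eligible.

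Otherwise, consider the best solution. By Lemma~\ref{lem:transfer}, its vector $t$ is realizable at $\tilde r(\theta)$, and we compute a realizing trade $\tau$. Lemma~\ref{lem:sound} gives $a^\tau_b\ge\sigma_bg_b$ for all $b$. Hence $a^\tau\ge\omega$, and $\gamma\cdot a^\tau$ is at least the value of the solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:lp} with $p=v$, $y_w=r^0_w$, $\omega=a$, and with $\gamma$ the unit vector of $v$. The plan $(r^0,0)$ is eligible, so we obtain a harmless trade $\tau^*$.

Let $\tau$ be harmless with $r^\tau_w=r^0_w$ for all buyers, and let $(r,t)$ be its plan. We claim that $(r,t^+)$ is an eligible plan. The vector $t^+$ is realized at $r$ by cancelling all purchases of the buyers with $t_w<0$. For such a buyer, Lemma~\ref{lem:completion} gives $g_w(r,t^+)=I_w(r)\ge I_w(r^0)$. Since $r_w=r^0_w$, it follows that $\hat a_w(r,t^+)\ge a_w\ge r_wL_w$. Every other bank $b$ has $g_b(r,t^+)\ge g_b(r,t)$, and so $\hat a_b(r,t^+)\ge a^\tau_b\ge\max\{a_b,r_bL_b\}$. This proves the claim.

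Consequently $a^{\tau^*}_v\ge\hat a_v(r,t^+)\ge a^\tau_v$, and therefore $r^{\tau^*}_v\ge r^\tau_v$. As $\tau^*$ is harmless, we also have $r^{\tau^*}_w\ge r^0_w=r^\tau_w$ for all buyers. Lemma~\ref{lem:completion} yields $a^{\tau^*}_b\ge a^\tau_b$ for all $b\in U$.

For (a), a creditor-positive trade preserves the assets of the buyers and hence their recovery rates. Moreover, $a^{\tau^*}_w\ge a_w=a^\tau_w$. For (b), a solvent buyer has recovery rate $1$ before and after every harmless trade.
\end{proof}

\section{Positive Trades with a Single Buyer}\label{sec:positive}

Let $W=\{w\}$. Given weights $\gamma\ge0$, we call a harmless trade \emph{optimal} if it maximizes $\gamma\cdot a^\tau$ among all harmless trades. This includes the objective $a^\tau_v+a^\tau_w$ proposed in~\cite[Section~6]{HHW}.

\subsection{Tractable Cases}

\begin{theorem}\label{thm:single}
Consider a single buyer, arbitrary haircut intervals, and weights $\gamma\ge0$.
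\begin{enumerate}
\item[(a)] For every $\delta$ and each $b\in\{v,w\}$, one can compute in polynomial time a best harmless trade among those after which $b$ is solvent, or decide that there is none.
\item[(b)] An optimal trade can be computed in polynomial time if $v$ or $w$ is solvent in $\F$, or if $\delta\in\{0,1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Proposition~\ref{prop:lp} with $y_b=1$ and with the other party as $p$. Take $\omega=a$, except that $\omega_b=\max\{a_b,L_b\}$. A trade satisfies $a^\tau\ge\omega$ exactly if it is harmless and leaves $b$ solvent, and the plan of every such trade is eligible.

If $v$ or $w$ is solvent in $\F$, it is solvent after every harmless trade, and (a) applies. For the remaining cases take $\omega=a$. If $\delta=0$, then $r^\tau_w\in\{0,1\}$, so two calls with $p=v$ cover all harmless trades. If $\delta=1$, no trade with a single buyer is positive~\cite[Proposition~1]{HHW}. Every harmless trade therefore has $r^\tau_w=r^0_w$ or $r^\tau_v=r^0_v$. One call with $p=v$ and one with $p=w$ cover these two possibilities.
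\end{proof}

In particular, we can decide efficiently whether $v$ can be rescued, even by a buyer that is itself in default.

\subsection{Hardness of a Single Donation}

It remains to treat $0<\delta<1$ when both parties may stay in default. A donation then raises the payments of $v$ and lowers those of $w$. We use these two opposite signals to let the network read the binary digits of the donated amount.

\begin{theorem}\label{thm:hard}
Fix a rational $\delta\in(0,1)$ and $\varepsilon>0$. For a single donation from $w$ to $v$, it is \NP-hard
\begin{enumerate}
\item[(a)] to distinguish networks with a positive donation from networks in which only the zero donation is harmless,
\item[(b)] to approximate the maximum of $a^\tau_v$ over harmless donations within any factor, and
\item[(c)] to approximate the maximum of $a^\tau_v+a^\tau_w$ within $2^{n^{1-\varepsilon}}$, over harmless donations or over all donations.
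\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from 3-SAT. Let the formula have variables $z_0,\dots,z_{m-1}$ and $q$ clauses with at most three literals each. By adding a new variable as a unit clause, we may assume that the all-false assignment is not satisfying. Let $M=2^m$, let $B\ge M+1$ be an integer of polynomial bit length, and put
\[
\kappa=\frac m\delta,\qquad \eta=\frac1{4B},\qquad \Lambda=\kappa(M+B)+mM+q+1 .
\]
Let $s=O(\log B)$ be the least integer with $\delta^s\le\eta$.

\medskip\noindent\emph{Gates.}
A \emph{gate with threshold $T\le\Lambda$} is a path of $s$ banks joined by edges of liability $\Lambda$. Its first bank has external assets $\Lambda-T$, and the others have none. Edges into the gate enter the first bank, and edges out of the gate leave the last bank. An additional edge to a common sink brings the total liabilities of the last bank to $\Lambda$.

The \emph{input} of a gate is the total payment to its first bank, and its \emph{output} is the recovery rate of its last bank. The gate is \emph{on} if its input is at least $T$, and \emph{off} otherwise. In a clearing state, all banks of a gate that is on are solvent, and the output is $1$. All banks of a gate that is off are in default. The $j$-th of them has rate less than $\delta^j$, so the output is at most $\eta$.

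\medskip\noindent\emph{The network.}
Bank $w$ has external assets $\kappa M$, and $v$ has none. We use the following gates, where $0\le i<m$.
\begin{center}
\begin{tabular}{lll}
gate & threshold & liabilities of incoming edges\\\hline
$X_i$ & $M-2^i+1$ & $\Lambda$ from $v$, and $2^j$ from $Y_j$ for each $j>i$\\
$Y_i$ & $M-2^i+B$ & $\Lambda$ from $w$, and $2^j$ from $X_j$ for each $j>i$\\
one per clause & $1$ & $1$ from $X_i$ for each literal $z_i$, and $1$ from $Y_i$ for each $\neg z_i$\\
$O$ & $q$ & $1$ from each clause gate
\end{tabular}
\end{center}
Finally, $O$ has an edge of liability $\kappa B$ to $w$. By the choice of $\Lambda$, all thresholds and all sums of prescribed outgoing liabilities of a gate are less than $\Lambda$. The network has polynomial size, and scaling by the numerator of $\delta$ makes all amounts integral.

Write the donation as $\kappa x$ with $x\in[0,M]$. Let $o$ be the output of $O$ in the resulting clearing state, and put
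\[
y=M-x+Bo .
\]
The gross assets of $v$ and $w$ are $\kappa x$ and $\kappa y$. Both are less than $L_v=L_w=m\Lambda$, so both banks are in default. Their assets are $mx$ and $my$. Thus $v$ pays $x$ to each $X_i$, and $w$ pays $y$ to each $Y_i$.

\medskip\noindent\emph{Claim 1: $X_i$ and $Y_i$ are never both on.}
Otherwise take the largest $i$ for which both are on. For $j>i$, the outputs of $X_j$ and $Y_j$ sum to at most $1+\eta$. Since $x+y\le M+B$ and $\eta M<1$, the inputs of $X_i$ and $Y_i$ sum to at most
\[
M+B+(1+\eta)(M-2^{i+1})\ <\ 2M-2^{i+1}+B+1 .
\]
The right-hand side is the sum of their thresholds, a contradiction.

\medskip\noindent\emph{Claim 2: If $O$ is on, the formula is satisfied by setting $z_i$ to true exactly when $X_i$ is on.}
If $O$ is on, every clause gate is on. As $3\eta<1$, every clause then has a literal whose gate is on. By Claim~1, this literal is true.

\medskip\noindent\emph{Claim 3: If $x<1$, all gates are off.}
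The input of $X_i$ is less than $1+M-2^{i+1}$, so every $X_i$ is off. By Claim~2 and the assumption on the all-false assignment, $O$ is off. The input of $Y_i$ is then at most $M+\eta B+\eta M<B$, so every $Y_i$ is off. Hence the clause gates are off too.

\medskip
Claim~3 with $x=0$ shows that $a_v=0$ and $mM\le a_w<m(M+1)$.

\medskip\noindent\emph{Satisfiable formulas.}
Let $z\in\{0,1\}^m$ be satisfying. Put $Z=\sum_iz_i2^i$ and choose $x=Z+1$. Assign rate $1$ to all banks in the gates of true literals, in the clause gates, and in $O$. Assign rate $x/\Lambda$ to $v$, rate $(M-x+B)/\Lambda$ to $w$, and rate $0$ to all remaining banks. We check that this vector is sustainable. The conditions for $v$ and $w$ hold with equality, and the clause gates and $O$ reach their thresholds. If $z_i=1$, the input of $X_i$ is
\[
1+Z+\sum_{j>i}(1-z_j)2^j\ \ge\ 1+\sum_{j\ge i}2^j\ =\ 1+M-2^i .
\]
The number $M-1-Z$ has binary digits $1-z_j$. So if $z_i=0$, the input of $Y_i$ is
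\[
B+(M-1-Z)+\sum_{j>i}z_j2^j\ \ge\ B+\sum_{j\ge i}2^j\ =\ B+M-2^i .
\]
The vector is thus sustainable, and $o=1$ in the clearing state. We obtain $a^\tau_v=mx>0$ and $a^\tau_w=m(M-x+B)\ge mB>a_w$. The donation is positive, and $a^\tau_v+a^\tau_w=m(M+B)$.

\medskip\noindent\emph{Unsatisfiable formulas.}
By Claim~2, $Bo\le1/4$ after every donation. Hence $a^\tau_v+a^\tau_w<m(M+1)$. If $x\ge1$, then $y<M$, and $w$ is harmed.

Suppose that a donation with $0<x<1$ is harmless. Let $K$ consist of $v$, $w$ and all banks in gates. By Claim~3, all banks in $K$ are in default before and after the donation. Let $\Delta_b$ be the change in the gross assets of $b\in K$. By Lemma~\ref{lem:completion}, $\Delta_b\ge0$ and no payment decreases. The total payments of $b$ grow by $\delta\Delta_b$. The set $K$ receives no payments from outside, and its total external assets are unchanged. Therefore $\sum_{b\in K}\Delta_b\le\delta\sum_{b\in K}\Delta_b$, which contradicts $\Delta_v=\kappa x>0$. So only the zero donation is harmless.

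\medskip
This proves (a), and (b) follows because $a_v=0$. For (c), the ratio between the two cases is at least $(M+B)/(M+1)\ge B/2^{m+1}$. Put $N=m+q$ and $B=2^{N^c}$ for a fixed integer $c\ge\max\{2,1/\varepsilon\}$. Then $n=O(N^{c+1})$ and $(c+1)(1-\varepsilon)<c$. The ratio therefore exceeds $2^{n^{1-\varepsilon}}$ for all large $N$.
\end{proof}

Theorems~\ref{thm:single}(b) and~\ref{thm:hard} determine the complexity of optimal single-buyer trades for every fixed rational $\delta$. The construction also rules out a default hierarchy of polynomial size in two parameters. Prescribe the payments $x=Z+1$ and $y=B+M-1-Z$ for $Z=0,\dots,M-1$. In the completion, the two input estimates above and the proof of Claim~1 show that $X_i$ is on exactly when digit $i$ of $Z$ is $1$. This gives $2^m$ different sets of solvent banks.

\subsection{Matching the Optimum with a Subsidy}

Although the optimal value cannot be approximated, it can be matched with a little outside money.

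\begin{theorem}\label{thm:subsidy}
Let $N\ge1$ be an integer, and let $\F^+$ arise from $\F$ by adding $L_w/N$ to the external assets of $w$. In time polynomial in $N$ and the input size, one can compute a trade in $\F^+$ whose post-trade assets $a'$ satisfy $a'\ge a$ and $\gamma\cdot a'\ge\gamma\cdot a^\tau$ for every harmless trade $\tau$ in $\F$.
\end{theorem}
\begin{proof}
If $L_w=0$, use Theorem~\ref{thm:single}(b). Otherwise apply Proposition~\ref{prop:lp} to $\F^+$ with $p=v$, $\omega=a$ and $y_w=R_w(jL_w/N)$ for $j=0,\dots,N$, and keep the best trade.

Let $\tau$ be harmless in $\F$, and let $g$ be the gross assets of $w$ after $\tau$. Choose $j=\min\{N,\lceil Ng/L_w\rceil\}$, so that $y_w\ge r^\tau_w$. Let $r\ge r^\tau$ be the completion of $(r^\tau_v,y_w)$, which is the same in $\F$ and $\F^+$. Let $t$ be the net transfer of $\tau$ at $r$.

The trade $\tau$ is also feasible in $\F^+$. Post-trade gross assets are non-decreasing in the rates, so in $\F^+$ we have $\hat a(r,t)\ge a^\tau\ge a$ and $g_w(r,t)\ge g+L_w/N\ge jL_w/N$. The latter gives $\hat a_w(r,t)\ge y_wL_w$, both for $j=N$, where $y_w=1$, and for $j<N$, where $y_w=\delta j/N$. The corresponding inequality holds for $v$ because $r_v=r^\tau_v$, and for the banks in $U$ because $r$ is a completion. Hence $(r,t)$ is an eligible plan of value at least $\gamma\cdot a^\tau$.
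\end{proof}

\section{Multi-Trades of Outgoing Edges}\label{sec:outgoing}

Now a single buyer $w$ buys claims $(u,v_1),\dots,(u,v_k)$ against a common debtor $u\ne w$. The creditors $v_i$ are distinct and different from $w$, and the liabilities are $\ell_1,\dots,\ell_k$. A trade consists of fractions $\beta_i\in[0,1]$ and returns $\rho_i\in[0,\beta_i\ell_i]$ paid to $v_i$, with $\sum_i\rho_i\le a^x_w$. It is \emph{Pareto-positive} if it harms none of $w,v_1,\dots,v_k$ and strictly improves some $v_i$.

For $\delta=1$, a linear program in~\cite{HHW} optimizes over trades with \emph{excess returns}, that is, with $\rho_i\ge r^\tau_u\beta_i\ell_i$ for all $i$. The general case is left open there. It can be solved by allowing net transfers of both signs in that program.

\begin{theorem}\label{thm:out}
For $\delta=1$, one can compute in polynomial time a Pareto-positive multi-trade of outgoing edges that maximizes $\sum_ia^\tau_{v_i}$, or decide that there is no Pareto-positive trade.
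\end{theorem}
\begin{proof}
At rates $r$, the net transfer to $v_i$ is $t_i=\rho_i-r_u\beta_i\ell_i$. We claim that $t$ is realized by some trade if and only if
\begin{equation}\label{eq:out}
-r_u\ell_i\le t_i\le(1-r_u)\ell_i\quad(i\in[k]),\qquad\qquad\sum_it_i^+\le(1-r_u)\,a^x_w .
\end{equation}
For necessity, note that $t_i\ge-r_u\ell_i$, and that $\rho_i\le\beta_i\ell_i$ gives $t_i\le(1-r_u)\rho_i$. Conversely, assume~\eqref{eq:out}. If $t_i>0$, then $r_u<1$, and we set $\rho_i=\beta_i\ell_i=t_i/(1-r_u)$. If $t_i<0$, then $r_u>0$, and we set $\rho_i=0$ and $\beta_i\ell_i=-t_i/r_u$. If $t_i=0$, we set $\rho_i=\beta_i=0$. By~\eqref{eq:out}, this is a trade, and it realizes $t$.

The post-trade gross assets under $r$ are $g_{v_i}=I_{v_i}(r)+t_i$, $g_w=I_w(r)-\sum_it_i$, and $g_b=I_b(r)$ for all other banks. Maximize $\sum_ig_{v_i}$ over $r\in[0,1]^V$ and $t$, subject to~\eqref{eq:out} and
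\[
r_bL_b\le g_b\quad(b\in V),\qquad\qquad g_b\ge a_b\quad(b\in\{w,v_1,\dots,v_k\}).
\]
With auxiliary variables for the $t_i^+$, this is a linear program. Every trade that harms none of $w,v_1,\dots,v_k$, including the empty trade, gives a feasible solution with $r=r^\tau$ and $g=a^\tau$. Conversely, let $\tau$ realize an optimal solution. By~\eqref{eq:R}, $r$ is sustainable in $\F^\tau$, and so $a^\tau\ge g$. Thus $\tau$ harms none of these banks and maximizes $\sum_ia^\tau_{v_i}$ among all such trades. A Pareto-positive trade exists exactly if the optimum exceeds $\sum_ia_{v_i}$, and in that case $\tau$ is one.
\end{proof}

\section{Extensions and Open Problems}

\paragraph{Unbounded Returns.}
Hoefer, Huth and Wilhelmi also consider returns that are limited by the traded liability but not by $a^x_w$. They optimize linear objectives in that variant for $\delta=1$ and ask for an extension to default cost. Represent the donation in Theorem~\ref{thm:hard} by a worthless claim of liability $\kappa M=a^x_w$. The budget constraint is then redundant, so the variant is \NP-hard for every fixed rational $\delta\in(0,1)$, even for one claim.

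\paragraph{Open Problems.}
For several solvent buyers, Theorem~\ref{thm:main} optimizes the assets of all other banks, but it does not optimize the surplus of the buyers. Objectives that include this surplus may call for net transfers of both signs, which Lemma~\ref{lem:transfer} covers only for one buyer. We also do not know the complexity of maximizing the assets of $v$ over all harmless trades when $\delta=1$ and a consortium contains buyers in default. Finally, fixed haircut rates remain open for outgoing edges.

\end{document}
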